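\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sH}{\mathsf H}
\newcommand{\bB}{\mathbf B}

\begin{document}

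\title[Lifespan and rate for analytic Mach limits]{Mach limits in analytic spaces on exterior domains:\\ lifespan and optimal algebraic rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low Mach number limit of the non-isentropic Euler equations outside an arbitrary obstacle with analytic boundary, for ill-prepared analytic data. We prove that the solutions are uniformly analytic, and converge in analytic norms, on every compact time interval on which the incompressible solution exists. If the entropy gradient decays like $|x|^{-1-\zeta}$, the rate is a power $\ep^\theta$ of the Mach number, even when sound is trapped, with $\theta$ proportional to the analyticity radius of the data. The proportionality is optimal, and without decay there may be no algebraic rate. We also construct analytic data satisfying the compatibility conditions of all orders and characterize their limits.
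\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The low Mach number limit describes how an incompressible flow emerges from a compressible one when the sound speed becomes large. Its rigorous study began with Ebin \cite{Eb} and Klainerman and Majda \cite{KM}. We refer to \cite{Sch} for bounded domains and to \cite{Asa,Iso,Uk} for isentropic flows with ill-prepared data, that is, data carrying sound waves of order one. In the non-isentropic case the sound travels through a medium which is itself unknown. M\'etivier and Schochet \cite{MS} justified the limit in the whole space, and Alazard \cite{A} did so in exterior domains. These two results hold in Sobolev spaces on a short time interval, require $|S_0|\les|x|^{-1-\zeta}$ and $|\nabla S_0|\les|x|^{-2-\zeta}$ for the initial entropy, and give no rate.

Analytic data were considered by Jang, Kukavica, and Li, in the whole space \cite{JKL1} and in exterior domains \cite{JKL2}; see also \cite{LT}. The paper \cite{JKL2} is the starting point of the present one. It bounds an analytic norm uniformly in the Mach number $\ep$, for a time depending on the analytic norm of the data, and combines this bound with \cite{A} to pass to the limit. The data must satisfy compatibility conditions of all orders. The examples given there vanish near the boundary, so they belong to non-analytic Gevrey classes.

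We improve these results in three ways. First, analyticity persists uniformly in $\ep$ as long as the $H^3$ norm is bounded (Theorem~\ref{T1}). This leads to uniform analyticity and convergence on the whole lifespan of the limit, with no decay assumption (Theorem~\ref{T2}). Second, if $|\nabla S_0|\les|x|^{-1-\zeta}$ and the data have analyticity radius $\tau_0$, then the convergence has the rate $\ep^{c\tau_0}$, for every obstacle. Theorem~\ref{T4} shows that the exponent is optimal up to the value of $c$, and that the decay assumption cannot simply be dropped. Third, we determine all limits of compatible analytic data (Theorem~\ref{T3}). In particular, every analytic incompressible flow is an analytic Mach limit. We also find that for ill-prepared data the convergence holds in analytic norms based on $L^q$ exactly when $q>2$, which corrects the topology in \cite[Theorem~3.4]{JKL2}.

The rate comes from a balance of two exponentials. Sound of frequency $\lambda$ can be trapped for a time at most $\ep e^{C\lambda}$, a phenomenon discovered by Burq \cite{Bu}, whereas an analytic solution carries only $e^{-c\tau_0\lambda}$ of its energy above that frequency. To make this uniform with respect to the unknown medium, we use the spherical energy method of \cite{CV,RT,Da,Sh}, with a Riccati phase as in \cite{DdH}, and the lifting argument of \cite{LR}. Without decay we rely on the theorem of Koch and Tataru \cite{KT} on embedded eigenvalues. The persistence of analyticity goes back to \cite{BB,AM}; see \cite{KV} for incompressible flows with a boundary. We combine the majorant argument of \cite{AM} with the derivative reductions of \cite{Ko,CKV,JKL2}. Compatible data in Sobolev or smooth classes were constructed for liquids in \cite{Li,LL}. In the analytic class we proceed differently: we solve the equations on a square in the complex time plane, where the acoustic operator has maximal regularity.

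Section~\ref{sec2} describes the setting and Section~\ref{sec3} states the results. Sections~\ref{sec4} and~\ref{sec5} contain the uniform analytic estimates. Compatible data are constructed in Section~\ref{sec6}. The decay of sound is proved in Section~\ref{sec7} and the convergence theorem in Section~\ref{sec8}. The examples are in Section~\ref{sec9}.

\section{The setting and notation}\label{sec2}

Let $\Omega\subset\R^3$ be a connected exterior domain with compact analytic boundary and unit normal $\nu$, and put $\Omega_R=\Omega\cap B_R$. As in \cite{MS,A,JKL2}, we write the Euler equations for $U=(u,S)$, where $u=(p,v)$, as
\begin{equation}\label{euler}
E(S,\ep u)D_tu+\frac1\ep Lu=0,\qquad D_tS=0,\qquad v\cdot\nu|_{\pa\Omega}=0 .
\end{equation}
Here $D_t=\pa_t+v\cdot\nabla$, $Lu=(\dive v,\nabla p)$, and $E=\operatorname{diag}(a,rI_3)$. We assume only that $a$ and $r$ are positive real-analytic functions on $\R\times\R^4$. In the fast time $s=t/\ep$, with $\pa_0=\pa_s=\ep\pa_t$, the equations become
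\begin{equation}\label{fast}
\pa_0u=-E(S,\ep u)^{-1}Lu-\ep v\cdot\nabla u,\qquad \pa_0S=-\ep v\cdot\nabla S,
\end{equation}
which also makes sense for $\ep=0$. A smooth datum is called \emph{$\ep$-compatible} if all the derivatives $\pa_0^kv(0)$, $k\ge0$, computed from \eqref{fast}, are tangent to $\pa\Omega$.

Denote by $\bar a$, $\bar r$, $\bar E$ the values of $a$, $r$, $E$ at $(S,0)$. For a fixed $S$, the acoustic operator $A=\bar E^{-1}L$ with the condition $v\cdot\nu=0$ is skew-adjoint in $L^2$ with the weight $\bar E$. The orthogonal decomposition associated with its kernel is
\begin{equation}\label{helm}
u=(0,w)+u_{\ac},\qquad u_{\ac}=(p,\bar r^{-1}\nabla\phi),\qquad \dive w=0,\qquad w\cdot\nu|_{\pa\Omega}=0,
\end{equation}
with $\phi\in L^6$ and $\nabla\phi\in L^2$. We set $\omega=\curl(\bar rv)=\curl(\bar rw)$. The limit system is
\begin{equation}\label{limit}
r(S,0)(\pa_tv+v\cdot\nabla v)+\nabla\pi=0,\qquad\dive v=0,\qquad\pa_tS+v\cdot\nabla S=0,\qquad v\cdot\nu|_{\pa\Omega}=0 .
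\end{equation}
We use the div-curl estimate of \cite{BoB}, which extends to exterior domains by a cutoff,
\begin{equation}\label{divcurl}
\|v\|_{H^{k+1}}\les\|\dive v\|_{H^k}+\|\curl v\|_{H^k}+\|v\cdot\nu\|_{H^{k+1/2}(\pa\Omega)}+\|v\|_{L^2},
\end{equation}
together with the corresponding regularity statement. All constants may depend on $\Omega$, $a$, and~$r$.

\section{Analytic vector fields and the main results}\label{sec3}

\subsection{Analytic vector fields}
Let $\psi$ be harmonic in $\Omega$, equal to $0$ on $\pa\Omega$, and tending to $1$ at infinity. Then $\psi>0$ in $\Omega$, and $\nabla\psi\ne0$ on $\pa\Omega$ by Hopf's lemma. Analyticity up to the boundary \cite{MN} and interior estimates give $\|\pa^\alpha\psi\|_{L^\infty}\le C^{|\alpha|+1}|\alpha|!$. The six fields
\[
T_j=(\nabla\psi\times\nabla)_j,\qquad T_{3+j}=\psi\pa_j,\qquad j=1,2,3,
\]
are tangent to $\pa\Omega$. They satisfy
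\begin{equation}\label{frame}
\nabla v=\mathcal M(x)(\dive v,\curl v,T_1v,\dots,T_6v),
\end{equation}
where $\mathcal M$ is a smooth matrix, bounded with all its derivatives. Indeed, the linear map taking $\nabla v$ to the list on the right is injective where $\psi\neq0$. On $\pa\Omega$, a matrix in its kernel has the form $\nu\otimes\xi$ with $\nu\cdot\xi=0$ and $\nu\times\xi=0$, so it vanishes. The injectivity is uniform since $\psi\to1$ at infinity.

\subsection{Main results}
For $2\le q\le\infty$, let
\[
\|f\|_{X^q(\delta)}=\sum_{n=0}^\infty\frac{\delta^n}{n!}\max_{|\alpha|=n}\|\pa^\alpha f\|_{W^{3,q}(\Omega)},\qquad X(\delta)=X^2(\delta).
\]
Up to a constant factor in the radius, $X(\delta)$ is the space used in \cite{JKL2}. Our assumption on the data is
\begin{equation}\label{H}
\|U_0^\ep\|_{X(\tau_0)}\le M_0,\qquad 0<\tau_0\le1,\qquad U^\ep_0\text{ is $\ep$-compatible.}
\end{equation}

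\begin{Theorem}\label{T1}
Given $M_0,M>0$, there are $\ep_0,c,C,K>0$, depending only on $M_0$ and $M$, with the following property. Let $0<\ep\le\ep_0$, assume \eqref{H}, and let $U\in C([0,T],H^3)$ solve \eqref{euler} with $\|U(t)\|_{H^3}\le M$. Then, for all $\alpha$, $i$, and $t\in[0,T]$,
\begin{equation}\label{unif}
\|\pa^\alpha(\ep\pa_t)^iU(t)\|_{H^3}\le C\,(|\alpha|+i)!\,\bigl(c\tau_0e^{-Kt}\bigr)^{-|\alpha|-i}.
\end{equation}
\end{Theorem}

With the Sobolev bound of \cite{A}, this gives the conclusion of \cite[Theorem~3.3]{JKL2} for a time which depends only on a Sobolev norm of the data.

\begin{Theorem}\label{T2}
Assume \eqref{H} for all small $\ep$. Let $(v^\inc,S^\inc)\in C([0,T],H^3)\cap C^1([0,T],H^2)$ be a solution of \eqref{limit} whose $H^3$ norm is at most $M_1$, and suppose that
\[
d_\ep=\|(w_0^\ep,S_0^\ep)-(v^\inc,S^\inc)(0)\|_{L^2}\to0 .
\]
There are $c,M>0$, depending only on $M_0$, $M_1$, and $T$, such that for all small $\ep$ the solution of \eqref{euler} exists on $[0,T]$ and satisfies $\|U^\ep(t)\|_{X(\delta)}\le M$, where $\delta=c\tau_0$. Moreover, the following hold.
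\begin{enumerate}
\item[(i)] We have $(w^\ep,S^\ep)\to(v^\inc,S^\inc)$ in $L^\infty([0,T],X(\delta))$, and $u^\ep_\ac\to0$ in $L^2([0,T],X^q(\delta))$ for every $q\in(2,\infty]$.
\item[(ii)] If $|\nabla S_0^\ep(x)|\le M_0(1+|x|)^{-1-\zeta}$ for some $\zeta\in(0,1]$, then
\begin{align*}
\|(w^\ep,S^\ep)-(v^\inc,S^\inc)\|_{L^\infty([0,T],X(\delta))}&\les\ep^\theta+d_\ep^\beta,\\
\|u^\ep_\ac\|_{L^2([0,T],X^q(\delta))}&\les\ep^{\theta(1-2/q)},
\end{align*}
with $\theta=c_1\tau_0$. Here $c_1>0$ depends only on $M_0$, $M_1$, $T$, $\zeta$, and $\beta>0$ depends only on $\Omega$.
\item[(iii)] We have $\|\bar E^{1/2}u^\ep_\ac(t)\|_{L^2}-\|\bar E^{1/2}u^\ep_\ac(0)\|_{L^2}\to0$ uniformly on $[0,T]$. Thus \textup{(i)} holds for $q=2$ if and only if $u^\ep_\ac(0)\to0$ in $L^2$.
\end{enumerate}
\end{Theorem}

The acoustic part of the data is only assumed to be bounded. The next theorem supplies data to which these results apply.

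\begin{Theorem}\label{T3}
Let $(u_0,S_0)$ be $0$-compatible, with $\|(u_0,S_0)\|_{X(\tau_0)}\le M_0$ and $\tau_0\le1$. For all small $\ep$ there is an $\ep$-compatible datum $(u_0^\ep,S_0)$ such that
\[
\|u_0^\ep-u_0\|_{X(c\tau_0)}\les\ep,\qquad\curl\bigl(r(S_0,0)(v_0^\ep-v_0)\bigr)=0,
\]
where $c>0$ depends only on $M_0$. Conversely, every $L^2$ limit as $\ep\to0$ of data satisfying \eqref{H} is $0$-compatible.
\end{Theorem}

The $0$-compatibility is a linear condition on $u_0$. It holds for $u_0=(0,w_0)$ whenever $w_0$ is divergence-free and tangent to $\pa\Omega$. One may add any acoustic datum with bounded spectrum; such data are analytic by Corollary~\ref{C1} below and are dense among acoustic data in $L^2$. Taking $S_0=0$, $v_0=0$, and $p_0\neq0$ with bounded spectrum, we see from Theorem~\ref{T2}(iii) that the convergence in \cite[Theorem~3.4]{JKL2} cannot hold in the global $L^2$-based norm in which it is stated. The convergence quoted there from \cite{A} is local in space.

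\begin{Theorem}\label{T4}
\textup{(i)} There are an exterior domain $\Omega$ with analytic boundary, a bounded set $G\subset\Omega$, and $C>0$ with the following property. For every small $\tau_0$, some family as in Theorem~\ref{T2}, with $M_0=T=1$, $S^\ep_0=0$, $v^\inc=0$, and $d_\ep\les\ep$, satisfies
\[
\|p^\ep\|_{L^2([0,1]\times G)}\ge\ep^{C\tau_0}\qquad\text{for all small }\ep .
\]
\textup{(ii)} Let $\Omega$ be the exterior of the unit ball, $a=e^S$, and $r=1$. Some family as in Theorem~\ref{T2}, with $S_0^\ep$ independent of $\ep$ and $d_\ep\les\ep$, satisfies
\[
\|p^\ep\|_{L^2([0,1],L^q)}\ge\exp\bigl(-C|\log\ep|^{4/5}\bigr),\qquad 2\le q\le\infty,
\]
along a sequence $\ep\to0$.
\end{Theorem}

The coefficients in (ii) belong to the class considered here and in \cite{JKL2}, but they are a model and do not come from an equation of state. We do not determine the best constant $c_1$, nor the weakest decay which implies an algebraic rate.

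\section{Derivative reductions for the velocity}\label{sec4}

\subsection{Analytic norms}
Let $\bar\pa=(\pa_0,\pa_1,\pa_2,\pa_3)$ and, at a fixed time, $|f|_m=\sum_{i=0}^m\|\pa_0^if\|_{H^{m-i}}$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{prod}
\begin{gathered}
|fg|_2\les|f|_2|g|_2,\qquad|fg|_3\les|f|_2|g|_3+|f|_3|g|_2,\\
\|[\bar\pa^\beta,g]f\|_{L^2}\les|\bar\pa g|_2|f|_{|\beta|-1},\qquad1\le|\beta|\le3 .
\end{gathered}
\end{equation}
For $\kappa\in(0,1]$, we call $\pa_0$, $\kappa T_1,\dots,\kappa T_6$, and $\kappa^2\pa_1,\kappa^2\pa_2,\kappa^2\pa_3$ the \emph{letters}. A product $Z^n$ of $n$ letters, in any order, is a \emph{word}. Define
\[
[f]_{n,m}=\max_{Z^n}|Z^nf|_m,\qquad\ang f_m=\sum_{n=0}^\infty\frac{z^n}{n!}[f]_{n,m},\qquad\cT[u]=\sum_{n=0}^\infty\frac{z^n}{n!}\sum_{i=0}^3\|\pa_0^{n+i}u\|_{L^2}.
\]
These are formal power series in $z$. We write $F\ll G$ for the inequality between all coefficients, and $F(\tau)$ for the sum at $z=\tau$. The \emph{series of} a quantity depending on $Z^n$ is formed in the same way, by taking the maximum over words and multiplying by $z^n/n!$. Until $\kappa$ is fixed, constants are independent of it.

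The Leibniz rule gives $\ang{fg}_2\ll C\ang f_2\ang g_2$. From the definitions, for $m\le3$,
\begin{equation}\label{shift}
\pa_z\ang f_m\ll C\ang f_{m+1},\qquad\ang{\bar\pa f}_m\ll C\kappa^{-2}\pa_z\ang f_m,\qquad\ang f_{m+1}\ll C\kappa^{-2}(1+\pa_z)\ang f_m .
\end{equation}

Let $b$ be a coefficient of some $T_j$ and let $R$ be large. If $\|\bar\pa^\beta f\|\le NR^{|\beta|}(|\beta|+k)!$ for all $\beta$, in $|\cdot|_3$ or in $W^{3,\infty}$, then by the Leibniz rule $b\pa_if$ and $f\pa_ib$ satisfy the same bound with $CRN$ and $k+1$ in place of $N$ and $k$. Iterating this has three consequences. First, for $\delta\le1$,
\begin{equation}\label{convert}
|\bar\pa^\beta f|_3\le N|\beta|!\,\delta^{-|\beta|}\ \text{ for all }\beta\quad\Longrightarrow\quad\ang f_3(c\delta)\les N .
\end{equation}
Second, $\|Z^n\nabla\psi\|_{W^{3,\infty}}\le C^{n+1}n!$. Third, the commutator of $\pa_i$ with $k$ successive letters is a vector field whose coefficients are bounded by $C^kk!$ in $W^{3,\infty}$, as in \cite{Ko}. Expanding over subwords, we get
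\begin{equation}\label{comm}
|[Z^n,\pa_i]f|_m\le\sum_{k=1}^n\binom nkC^kk!\,[f]_{n-k,m+1},\qquad m\le3 .
\end{equation}

Now fix a smooth real $\tilde U=(\tilde u,\tilde S)$ with $|\tilde U|_3\le M$, and let constants depend on $M$. Put $\Phi=1+\ang{\tilde U}_3$ and write
\[
F\prec G\qquad\text{if}\qquad F\ll\frac C{1-Cz\Phi}\,G\ \text{ for some constant }C .
\]
This relation is transitive. Since $z\Phi$ has no constant term, iteration shows that
\begin{equation}\label{absorb}
F\prec G+z\Phi F\quad\Longrightarrow\quad F\prec G .
\end{equation}
If $g$ is real-analytic, then $|g^{(k)}(\tilde U)f|_2\le C^{k+1}k!\,|f|_2$. Also, $\ang{\tilde U}_2-|\tilde U|_2\ll Cz\Phi$ by \eqref{shift}. The Fa\`a di Bruno formula therefore yields
\begin{equation}\label{comp}
\text{the series of }|[Z^n,g(\tilde U)]f|_2\text{ is }\prec z\Phi\ang f_2,\qquad\ang{g(\tilde U)f}_2\prec\ang f_2 .
\end{equation}
The constants are uniform for $g$ bounded in a fixed complex neighborhood of the range of $\tilde U$; in particular, $g$ may depend on $\ep$. By \eqref{comm}, we also have $\ang{\bar\pa f}_2\prec\ang f_3$.

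\subsection{Reduction to time derivatives and the curl}
Let
\[
\cL u=E(\tilde S,\ep\tilde u)(\pa_0u+\ep\tilde v\cdot\nabla u)+Lu,\qquad\omega=\curl\bigl(r(\tilde S,0)v\bigr).
\]

\begin{Lemma}\label{L1}
Let $\ep$ and $\kappa$ be sufficiently small, depending only on $M$. If $u$ is smooth and $v\cdot\nu=0$ on $\pa\Omega$, then
\begin{align}
|u|_3&\les\sum_{i=0}^3\|\pa_0^iu\|_{L^2}+|\cL u|_2+|\omega|_2,\label{ell0}\\
\ang u_3&\prec\cT[u]+\ang{\cL u}_2+\ang\omega_2+|u|_2\ang{\tilde S}_3 .\label{ell}
\end{align}
\end{Lemma}

\begin{proof}
First consider any $u$ with $v\cdot\nabla\psi=g$ on $\pa\Omega$. For $i=2,1,0$, the estimates \eqref{divcurl} and \eqref{prod} give
\[
\|\pa_0^iu\|_{H^{3-i}}\les\|\pa_0^{i+1}u\|_{H^{2-i}}+|\cL u|_2+|\curl v|_2+|g|_3+\ep|u|_3+|u|_2 .
\]
Since $|u|_2\le\eta|u|_3+C_\eta\sum_{i\le2}\|\pa_0^iu\|_{L^2}$ for every $\eta>0$, we obtain
\begin{equation}\label{S1}
|u|_3\les\sum_{i=0}^3\|\pa_0^iu\|_{L^2}+|\cL u|_2+|\curl v|_2+|g|_3 .
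\end{equation}
As $|\curl v|_2\les|\omega|_2+|u|_2$, the same interpolation gives \eqref{ell0}. With no boundary condition, \eqref{frame} implies
\begin{equation}\label{S2}
|u|_3\les|u|_2+|\pa_0u|_2+\sum_j|T_ju|_2+|\cL u|_2+|\curl v|_2 .
\end{equation}

Let $\mathcal R_n$ be the maximum of $|\cL Z^nu|_2+|\curl Z^nv|_2$ over words, plus $\sum_{k=1}^n\binom nkC^kk![u]_{n-k,3}$ with a large $C$. By \eqref{comm} and \eqref{comp},
\[
\sum_n\frac{z^n}{n!}\mathcal R_n\prec\ang{\cL u}_2+\ang{\curl v}_2+z\Phi\ang u_3 .
\]
For $n\ge1$ we have $[u]_{n,2}\les[u]_{n-1,3}\les\mathcal R_n$. We now distinguish three kinds of words.

If $Z^n=\pa_0^n$, we apply \eqref{S1} to $Z^nu$ with $g=0$.

Suppose that $Z^n$ contains a letter $\kappa T_j$ and no letter $\kappa^2\pa_i$. Then $Z^n$ is tangential, so we may apply \eqref{S1} to $Z^nu$ with $g=-[Z^n,\nabla\psi]\cdot v$, and $|g|_3\les\mathcal R_n$. Since $\pa_0$ commutes with every letter, $\pa_0^3Z^n=\kappa T_j\pa_0^2\tilde Z^n$ for some $j$ and another word $\tilde Z^n$. Hence $\|\pa_0^3Z^nu\|_{L^2}\les\kappa[u]_{n,3}$. The terms with $i\le2$ are bounded by $[u]_{n,2}$.

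Suppose that $Z^n$ contains a letter $\kappa^2\pa_i$. Moving it to the left by \eqref{comm}, we get
\[
|\pa_0Z^nu|_2+\kappa|T_jZ^nu|_2\les\kappa^2([u]_{n,3}+\mathcal R_n),
\]
and we apply \eqref{S2} to $Z^nu$.

In all cases,
\[
[u]_{n,3}\les\sum_{i=0}^3\|\pa_0^{n+i}u\|_{L^2}+\mathcal R_n+\kappa[u]_{n,3},
\]
and the last term is absorbed for small $\kappa$. Finally, $r(\tilde S,0)\curl v=\omega-r_S(\tilde S,0)\nabla\tilde S\times v$, so
\[
\ang{\curl v}_2\prec\ang\omega_2+\ang{\tilde S}_3\ang v_2\prec\ang\omega_2+|u|_2\ang{\tilde S}_3+z\Phi\ang u_3 .
\]
Now \eqref{ell} follows from \eqref{absorb}.
\end{proof}

From now on $\kappa$ is fixed as in the lemma. Note that $\|f\|_{X(\kappa^2\tau)}\le\ang f_3(\tau)$. Taking $\tilde U=(0,S)$ and using \eqref{convert}, \eqref{ell0}, and \eqref{ell}, we obtain the following linear estimate.

\begin{Corollary}\label{C1}
Let $S$ be independent of time, with $\|S\|_{X(\tau_0)}\le M_0$ and $\tau_0\le1$. If $v\cdot\nu=0$ on $\pa\Omega$ and $\tau\le c\tau_0$, then
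\[
\ang u_3(\tau)\les\cT[u](\tau)+\ang{\pa_0u+Au}_2(\tau)+\ang\omega_2(\tau),
\]
with constants depending only on $M_0$. In particular, if $u_0$ is orthogonal to $\ker A$ and has spectrum in $|A|\le\lambda$, then
\begin{equation}\label{band}
\|u_0\|_{X(\tau)}\les(1+\lambda)^3e^{C\tau\lambda}\|u_0\|_{L^2},\qquad\tau\le c\tau_0 .
\end{equation}
\end{Corollary}

For \eqref{band}, one takes $u=e^{-sA}u_0$, which has $\omega=0$ and is smooth by \eqref{divcurl}.

\section{Analytic estimates of the entropy and the velocity}\label{sec5}

\begin{Lemma}\label{L2}
Let $\|U_0\|_{X(\tau_0)}\le M_0$, $\tau_0\le1$, and $\ep\in[0,1]$. Then \eqref{fast} has a solution, holomorphic in $|s|<c\tau_0$ with values in $X(c\tau_0)$, such that $\ang U_3(c\tau_0)\le C$. The constants depend only on $M_0$. If $U_0$ is $\ep$-compatible, then $v\cdot\nu=0$ on $\pa\Omega$.
\end{Lemma}

\begin{proof}
The spaces $X(\delta)$ are algebras, and $\|\nabla f\|_{X(\delta')}\les(\delta-\delta')^{-1}\|f\|_{X(\delta)}$ for $\delta'<\delta$. For $\delta\le c\tau_0$, the terms with $n\geq1$ in $\|U_0\|_{X(\delta)}$ add up to at most $cM_0$. Hence, by Fa\`a di Bruno and Taylor expansion, the coefficients of \eqref{fast} are bounded multipliers on $X(\delta)$ which depend holomorphically on $U$ in a fixed ball around $U_0$. The abstract Cauchy--Kovalevskaya theorem \cite{Nir,Nis} gives a bounded holomorphic solution on the stated disc.

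By \eqref{fast}, each $\bar\pa^\gamma U$ with $1\le|\gamma|\le3$ is a sum of terms $g(U)\pa^{\beta_1}U\cdots\pa^{\beta_k}U$ with $|\beta_j|\ge1$ and $\sum|\beta_j|\le3$. Such terms are bounded in the norm obtained from $X(c\tau_0)$ by replacing $H^3$ with $L^2$. Cauchy's estimates in $s$ and \eqref{convert} give the bound on $\ang U_3$, after reducing $c$. If $U_0$ is $\ep$-compatible, then all Taylor coefficients in $s$ of $v\cdot\nu|_{\pa\Omega}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Solutions in $C([0,T],H^3)$ are unique by the $L^2$ energy estimate. A smooth solution is $\ep$-compatible at every time. By Lemma~\ref{L2} and continuation, it is thus enough to prove \eqref{unif} for solutions which are smooth in time with values in every $H^k$. The equations bound $|U|_3$ in terms of $M$. We use Section~\ref{sec4} with $\tilde U=U$ and set
\[
\cE=\sum_n\cE_nz^n=\sum_n\frac{z^n}{n!}\sum_{i=0}^3\|E^{1/2}\pa_0^{n+i}u\|_{L^2}+\ang\omega_2+\ang S_3 .
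\]
Since $\cL u=0$, Lemma~\ref{L1} gives
\begin{equation}\label{I}
\Phi\prec1+\cE .
\end{equation}
We claim that, for almost every $t$,
\begin{equation}\label{II}
\pa_t\cE\prec\Phi\,(1+z\pa_z)(\Phi+\cE).
\end{equation}

\emph{The entropy and the curl}: Let $D_tf=h$ and $m\in\{2,3\}$. By \eqref{prod} and the boundary condition, $\frac d{dt}|Z^nf|_m\les|Z^nf|_m+|D_tZ^nf|_m$, where
\[
D_tZ^nf=Z^nh-[Z^n,v]\cdot\nabla f-v\cdot[Z^n,\nabla]f .
\]
By \eqref{prod} and \eqref{shift}, the series of the second term is majorized by a multiple of
\[
(\ang v_2-|v|_2)\ang{\nabla f}_m+\ang v_3\ang{\nabla f}_{m-1}\ll C\Phi(1+z\pa_z)\ang f_m .
\]
By \eqref{comm}, the series of the third term is $\prec z\ang f_{m+1}\prec(1+z\pa_z)\ang f_m$. Therefore
\[
\pa_t\ang f_m\prec\ang h_m+\Phi(1+z\pa_z)\ang f_m .
\]
We apply this to $S$ with $m=3$ and to $\omega$ with $m=2$. The momentum equation reads
\begin{equation}\label{mom}
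D_t(\bar rv)+\ep^{-1}\nabla p=g\nabla p,\qquad g=\ep^{-1}(1-\bar r/r),
\end{equation}
where $g$ is an analytic function of $U$, uniformly in $\ep$, which vanishes when $u=0$. Thus
\begin{equation}\label{vort}
D_t\omega=\nabla g\times\nabla p-\sum_j\nabla v_j\times\pa_j(\bar rv),
\end{equation}
and $\ang{D_t\omega}_2\prec\Phi^2$ by \eqref{comp}.

\emph{The time derivatives}: Write the equation for $u$ as $\sum_{j=0}^3\bB_j\pa_ju+\ep^{-1}Lu=0$, where $\bB_0=E/\ep$ and $\bB_j=Ev_j$ for $j\geq1$. Since $\pa_0^kv$ is tangent to the boundary,
\begin{equation}\label{energy}
\frac d{dt}\|E^{1/2}\pa_0^ku\|_{L^2}^2=\int(D_tE+E\dive v)\pa_0^ku\cdot\pa_0^ku-2\sum_j\int[\pa_0^k,\bB_j]\pa_ju\cdot\pa_0^ku .
\end{equation}
Put $\dot\bB_j=\pa_0\bB_j$. In particular,
\[
\dot\bB_0=\pa_tE=-E_S\,v\cdot\nabla S+E_{\ep u}\,\pa_0u
\]
has no singular factor. Hence $\ang{\dot\bB_j}_2\prec\Phi$, and $D_tE+E\dive v$ is bounded. For $i\le3$ we have
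\[
[\pa_0^{n+i},\bB_j]\pa_ju=[\pa_0^i,\bB_j]\pa_0^n\pa_ju+\pa_0^i\sum_{k=1}^n\binom nk\pa_0^{k-1}\dot\bB_j\,\pa_0^{n-k}\pa_ju .
\]
By \eqref{prod}, the $L^2$ norm of this expression is at most a constant times
\[
|\dot\bB_j|_2[u]_{n,3}+\sum_{k=1}^n\binom nk\Bigl([\dot\bB_j]_{k-1,2}[u]_{n-k+1,3}+\bigl([\dot\bB_j]_{k-1,2}+[\dot\bB_j]_{k,2}\bigr)[u]_{n-k,3}\Bigr).
\]
The corresponding series is $\prec\ang{\dot\bB_j}_2(1+z\pa_z)\Phi$. This proves \eqref{II}.

\emph{Conclusion}: Let $\Gamma=\sum_{n\ge0}\Gamma_nz^n$ with $\Gamma_n=\tau^{-n}(n+1)^{-2}$ and $\tau=\tau_1e^{-Kt}$. Then
\[
\Gamma^2\ll C\Gamma,\qquad z\Gamma\ll4\tau\Gamma,\qquad\Gamma\,z\pa_z\Gamma\ll Cz\pa_z\Gamma .
\]
Fix $N$, and suppose that $\cE_n\le\Gamma_n$ for $1\le n\le N$ on $[0,t_1]$. As $\cE_0$ is bounded in terms of $M$, we have $1+\cE\ll C\Gamma$ up to order $N$.

We show by induction on the order that $\Phi\ll C_2\Gamma$ up to order $N$, with $C_2$ depending only on $M$. If this holds up to order $n-1$, then $z\Phi\ll4C_2\tau\Gamma$ up to order $n$. If $C_2\tau_1$ is small, it follows that $(1-Cz\Phi)^{-1}\ll2\Gamma$ up to order $n$. Then \eqref{I} gives the assertion at order $n$, with a constant that does not involve $C_2$, and we take $C_2$ to be that constant.

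Now \eqref{II} yields $\pa_t\cE_n\le C_3n\Gamma_n$ for $1\le n\le N$, where $C_3$ depends only on $M$. Since $\pa_t\Gamma_n=Kn\Gamma_n$,
\[
\cE_n(t)\le\cE_n(0)+\frac{C_3}K\Gamma_n(t),\qquad t\le t_1 .
\]
By Lemma~\ref{L2}, $\cE_n(0)\le\Gamma_n(0)/4$ for all $n\ge1$ if $\tau_1=c\tau_0$ with $c$ small. With $K=4C_3$ we get $\cE_n\le\Gamma_n/2$ on $[0,t_1]$. By continuity we may take $t_1=T$. Since $N$ is arbitrary, $\Phi\ll C_2\Gamma$ on $[0,T]$, which contains \eqref{unif}.
\end{proof}

\section{Compatible analytic initial data}\label{sec6}

In this section $\bar E$ and $A$ are associated with $S_0$, and $\delta=c\tau_0$ is small enough for Corollary~\ref{C1} and Lemma~\ref{L2}. The implicit constants may depend on $\delta$. Let
\[
D=\{s\in\mathbb C:d(s)>0\},\qquad d(s)=\tfrac14(\delta-|\re s|-|\im s|).
\]
We consider functions which are holomorphic in $D$ with values in every $H^k(\Omega)$ and are real for real $s$. Let $\cY$ be the Banach space of such functions with the norm
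\[
\|F\|_\cY=\sup_{s\in D}\ \sup_{0\le\tau<d(s)}(d(s)-\tau)^{1/2}\ang{F(s)}_2(\tau),
\]
and define $\cX$ in the same way with $\ang\cdot_3$. We claim that
\begin{equation}\label{XY}
\|\bar\pa f\|_\cY+\sup_{s\in D,\ \tau<d(s)}\ang{f(s)}_2(\tau)\les\|f\|_\cX,\qquad\Bigl\|\int_0^sF\,ds'\Bigr\|_\cX\les\|F\|_\cY .
\end{equation}
The bound on $\bar\pa f$ follows from \eqref{shift}. On the segment from $0$ to $s$ we have $d(s')\ge d(s)+|s-s'|/4$. We bound $|f(s)|_2$ by integrating $\pa_sf$ along this segment, and then integrate $\pa_z\ang f_2\ll C\ang f_3$ in $z$. This gives the first inequality. In the second one, the terms containing a time derivative contribute at most $C\ang{F(s)}_2(\tau)$, by \eqref{shift}. For the others, \eqref{shift} and convexity in $\tau$ give $\ang{F(s')}_3(\tau)\les(d(s')-\tau)^{-3/2}\|F\|_\cY$, which we integrate along the segment.

\begin{Lemma}\label{L3}
There is a bounded linear operator $\mathcal G\colon\cY\to\cX$ such that $u=\mathcal GF$ satisfies
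\[
\pa_su+Au=F,\qquad v\cdot\nu|_{\pa\Omega}=0,\qquad\omega|_{s=0}=0 .
\]
\end{Lemma}

\begin{proof}
Let $\|F\|_\cY=1$. Write $A=-i\sH$, and let $\Pi_-$, $\Pi_c$, $\Pi_+$ be the spectral projections of $\sH$ on $(-\infty,-1)$, $[-1,1]$, $(1,\infty)$. We construct $u=u_-+u_c+u_+$ with
\begin{equation}\label{maxreg}
\sum_{i=0}^3\|\pa_s^iu(s)\|_{L^2}\les d(s)^{-1/2}.
\end{equation}
The function $u_c=\int_0^se^{i(s-s')\sH}\Pi_cF(s')\,ds'$ satisfies this bound. For $u_+$, put $G=\Pi_+\pa_s^2F$. Then $\|G\|_{L^2}\les d^{-1/2}$, and $\|\pa_sG\|_{L^2}\les d^{-3/2}$ by Cauchy's estimate. Define
\[
y(s)=\int_{-i\delta}^se^{i(s-s')\sH}G(s')\,ds' .
\]
The path, traced backwards from $s$, descends with slope $1/2$ to the imaginary axis and then follows that axis down. We parametrize it by $\ell=\im(s-s')\in[0,\ell_*]$, where $\ell_*=\delta+\im s\ge4d(s)$. On the path,
\begin{gather*}
|ds'|\le\sqrt5\,d\ell,\qquad4d(s')\ge\min\{4d(s)+\ell,\ \ell_*-\ell\},\\
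\|e^{i(s-s')\sH}\Pi_+\|\le1,\qquad\|\sH e^{i(s-s')\sH}\Pi_+\|\le\ell^{-1}.
\end{gather*}
The part $\ell\ge d(s)$ contributes to $\|\sH y(s)\|_{L^2}$ at most
\[
C\int_{d(s)}^{\ell_*}\bigl(\ell^{-1/2}+(\ell_*-\ell)^{-1/2}\bigr)\frac{d\ell}\ell\les d(s)^{-1/2}.
\]
On the part $\ell\le d(s)$ we have $d(s')\ge3d(s)/4$, and an integration by parts in $s'$ gives the same bound.

If $\Pi_+$ is replaced by the projection on $(1,N)$, the integrand is holomorphic. In that case $y$ is holomorphic and solves $\pa_sy=i\sH y+G$. These properties pass to the limit $N\to\infty$, since the bounds are uniform. Now set
\[
u_+=(i\sH)^{-2}(y-\Pi_+\pa_sF)-(i\sH)^{-1}\Pi_+F .
\]
Then $\pa_su_+=(i\sH)^{-1}(y-\Pi_+\pa_sF)=i\sH u_++\Pi_+F$ and $\pa_s^2u_+=y$, which gives \eqref{maxreg} for $u_+$. We construct $u_-$ in the same way from the vertex $i\delta$. Finally, we replace $u(s)$ by $(u(s)+\overline{u(\bar s)})/2$.

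The function $u$ takes values in the domain of $A$, and $u(0)$ lies in the range of $A$. Hence $\omega(0)=0$ and $\omega=\curl\int_0^s\bar rF_v\,ds'$, where $F_v$ is the velocity part of $F$. By \eqref{XY}, $\|\omega\|_\cY\les1$. Repeated use of \eqref{divcurl} shows that $u$ is holomorphic with values in every $H^k$. On the circle $|s'-s|=2d(s)$ we have $d(s')\ge d(s)/4$. Thus \eqref{maxreg} and Cauchy's estimates give $\cT[u](\tau)\les d(s)^{-1/2}$ for $\tau\le d(s)$. Corollary~\ref{C1} now yields $\|u\|_\cX\les1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Lemma~\ref{L2} with $\ep=0$ provides $u^0\in\cX$ which solves $\pa_su^0+Au^0=0$, equals $u_0$ at $s=0$, and satisfies the boundary condition. We look for $u=u^0+u'$ and $S=S_0+\sqrt\ep\,\sigma$ such that
\[
u'=\mathcal G\Bigl(\bigl(\bar E^{-1}-E(S,\ep u)^{-1}\bigr)Lu-\ep v\cdot\nabla u\Bigr),\qquad\sigma=-\sqrt\ep\int_0^sv\cdot\nabla S\,ds' .
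\]
Let $(u',\sigma)$ range over the unit ball of $\cX$. By \eqref{XY}, $u$ and $\sigma$ are bounded in the algebra norm $\sup_{s,\tau}\ang\cdot_2(\tau)$, and this algebra acts on $\cY$ by multiplication. Expand $E(S,\ep u)^{-1}$ in powers of $(\sqrt\ep\,\sigma,\ep u)$. By \eqref{comp}, the coefficients of degree $k$ are multipliers of norm at most $C^{k+1}$.

It follows from \eqref{XY} and Lemma~\ref{L3} that the right-hand sides have size and Lipschitz constant $O(\sqrt\ep)$ in $\cX$. For small $\ep$ there is a fixed point. It satisfies $\|S-S_0\|_\cX\les\ep$, and then the first equation gives $\|u'\|_\cX\les\ep$. For real $s$, the pair $(u,S)$ is a smooth solution of \eqref{fast} satisfying the boundary condition. Its value $(u_0^\ep,S_0)$ at $s=0$ is therefore $\ep$-compatible. Also,
\[
\|u_0^\ep-u_0\|_{X(\kappa^2\delta/8)}\le\ang{u'(0)}_3(\delta/8)\les\ep,
\]
and the assertion on the curl comes from Lemma~\ref{L3}.

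Conversely, data satisfying \eqref{H} which converge in $L^2$ converge in every $H^k$. Each compatibility condition then passes to the limit.
\end{proof}

\section{Decay of the acoustic waves}\label{sec7}

In this section $S$ is independent of time, $\|S\|_{H^3}\le M$, and constants are uniform for such $S$. Let $P=-\bar a^{-1}\dive(\bar r^{-1}\nabla)$ be the Neumann operator in $L^2(\bar a\,dx)$. Put $\Lambda=\sqrt P$, and let $\Pi_I$ be the spectral projection of $\Lambda$ on $I$. The radius $R\geq2$ is always such that $\pa\Omega\subset B_{R-1}$.

\subsection{Spectral clusters}

\begin{Lemma}\label{L4}
If $\lambda\ge0$ and $(P-\lambda^2)\phi=f$, then, with $C=C(M,R)$,
\[
\|\phi\|_{H^1(\Omega_{R+1})}\le Ce^{C\lambda}\bigl(\|\phi\|_{L^2(\{R+2<|x|<R+3\})}+\|f\|_{L^2}\bigr).
\]
\end{Lemma}

\begin{proof}
The function $\Psi=e^{\lambda y}\phi(x)$ solves $\pa_y(\bar a\pa_y\Psi)+\dive(\bar r^{-1}\nabla\Psi)=-\bar ae^{\lambda y}f$, with the Neumann condition. In boundary normal coordinates the coefficient matrix has no mixed normal-tangential entries. Even reflection thus extends $\Psi$ across the boundary as a solution of an elliptic equation with Lipschitz coefficients. For such an equation with right-hand side $F$, the three-spheres inequality \cite[Theorem~1.10]{ARRV} states that
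\[
N_2\le C(N_1+\|F\|_{L^2})^\alpha(N_3+\|F\|_{L^2})^{1-\alpha},
\]
where $N_1,N_2,N_3$ are the $L^2$ norms of the solution on three increasing concentric balls. The constants $C$ and $\alpha\in(0,1)$ depend only on the radii and on the ellipticity and Lipschitz constants.

We apply it along finite chains of balls which start in $(-2,2)\times\{R+2<|x|<R+3\}$, stay in $(-2,2)\times\Omega_{R+3}$ or its reflection, and cover $(-1,1)\times\Omega_{R+2}$. Let $X=\|\phi\|_{L^2(\Omega_{R+2})}$, and let $Y$ be the sum in parentheses in the statement. We obtain $X\le Ce^{C\lambda}Y^\alpha(X+Y)^{1-\alpha}$ with a new $\alpha$, and so $X\le Ce^{C\lambda}Y$. Caccioppoli's inequality completes the proof.
\end{proof}

\begin{Lemma}\label{L5}
\textup{(a)} Fix $R$ and $0<\lambda_-<\lambda_+$. Then $\|1_{\Omega_R}\Pi_I\|_{L^2\to L^2}\to0$ as $|I|\to0$, uniformly in $S$ and in intervals $I\subset[\lambda_-,\lambda_+]$.

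\textup{(b)} If $|\nabla S|\le M(1+|x|)^{-1-\zeta}$, then for $\lambda>0$ and $0<\gamma\le1$ we have, with $C=C(M,\zeta)$,
\[
\|(1+|x|)^{-2}\Pi_{[\lambda,\lambda+\gamma]}\|_{L^2\to L^2}^2\le Ce^{C\lambda}(1+\lambda^{-1})^C\gamma .
\]
\end{Lemma}

\begin{proof}
(a) If not, there are $S_j$, $\lambda_j\in[\lambda_-,\lambda_+]$, and $\phi_j$ bounded in $H^1$, such that $(P_j-\lambda_j^2)\phi_j\to0$ in $L^2$ and $\|\phi_j\|_{L^2(\Omega_R)}\ge c$. By Rellich's theorem, a subsequence has a nonzero weak limit $\phi\in H^1$. It satisfies $P\phi=\lambda^2\phi$ for some $S\in H^3$ and $\lambda>0$. With $n=\bar a\bar r$, and $n_\infty$ its value at $S=0$, the function $\tilde\phi=\bar r^{-1/2}\phi$ solves
\[
(-\Delta-\lambda^2n_\infty)\tilde\phi=W\tilde\phi,\qquad W=\lambda^2(n-n_\infty)-\bar r^{1/2}\Delta\bar r^{-1/2}\in L^2 .
\]
In three dimensions, an $H^1$ solution of such an equation outside a ball, with $W\in L^2$, vanishes for large $|x|$. This is the content of Steps~1 and~2 in the proof of \cite[Theorem~3]{KT}, which use the equation only outside a ball. Lemma~\ref{L4} then gives $\phi=0$, a contradiction.

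(b) Let $\phi$ be real and $f=(P-\lambda^2)\phi$. Then
\[
\Delta\phi+b\cdot\nabla\phi+\lambda^2n\phi=-nf,\qquad b=-\nabla\log\bar r,\qquad n=\bar a\bar r .
\]
Put $\rho=|x|$, $\sigma=\zeta/2$, and $\mu=\rho^{-1-\sigma}$. Given a small $\eta=\eta(M,\zeta)$, fix $R$ so that $|b|+|\nabla n|\le\eta\mu$ for $\rho\ge R$. Let $k\ge1$ and $\rho_1=R+2+C_1k/\lambda$, with $C_1=C_1(M,\zeta)$ large.

\emph{The weights}: Define continuous functions $m$ and $q$ of $\rho\ge R$ by $m(R)=1$, $q(R)=k^2/R^2$, and
\[
\frac{m'}m=\begin{cases}2/\rho-\mu,&\rho<\rho_1,\\\rho_1^\sigma\mu,&\rho>\rho_1,\end{cases}\qquad\qquad
\frac{q'}q=\begin{cases}-2/\rho+2\mu,&\rho<\rho_1,\\-4/\rho,&\rho>\rho_1 .\end{cases}
\]
Then $1\le m\les\rho_1^2$, the function $q$ is decreasing, and $\mu\le m'/m\le2/\rho-\mu$. For $\rho<\rho_1$,
\[
k^2\rho^{-2}\le q\le e^{2/\sigma}k^2\rho^{-2},\qquad(mq)'=\mu mq .
\]
For $\rho>\rho_1$ we have $q\le e^{2/\sigma}k^2\rho_1^2\rho^{-4}$. By the choice of $C_1$, this gives $(mq)'\ge-\lambda^2nm'/4$ and $q+\rho^{-2}\le\lambda^2$ there. Finally, $(mn)'\ge m'n/2$ everywhere.

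Let $\xi$ solve $\xi''=q\xi$ with $\xi\to1$ and $\xi'\to0$ at infinity. It is positive and decreasing. The phase $\varphi=-\log\xi$ satisfies $\varphi'^2-\varphi''=q$. The quantity $\xi'^2-q\xi^2$ increases to $0$, so $0\le\varphi'\le\sqrt q$. Comparison with the equation with constant coefficient $q(R+2)$ gives $\xi(R+1)\ge\xi(R+2)\cosh(k/(R+2))$. Hence
\begin{equation}\label{phase}
e^{\varphi(R+1)-\varphi(R+2)}\le2e^{-k/(R+2)},\qquad\varphi(\infty)-\varphi(R)\les k\log\rho_1 .
\end{equation}

\emph{The energy on spheres}: Let $\chi$ be a radial cutoff, equal to $0$ for $\rho\le R$ and to $1$ for $\rho\ge R+1$, and put $h=\rho e^\varphi\chi\phi$. Then
\[
h''-2\varphi'h'+(q+\lambda^2n)h+\rho^{-2}\Delta_{\mathbb S^2}h=G,
\]
where
\[
G=\rho e^\varphi\bigl(-\chi nf+[\Delta+b\cdot\nabla,\chi]\phi-b\cdot\nabla(\chi\phi)\bigr).
\]
With norms and products in $L^2(\mathbb S^2)$, let $F=\|h'\|^2+((q+\lambda^2n)h,h)-\rho^{-2}\|\nabla_{\mathbb S^2}h\|^2$. We compute
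\begin{align*}
(mF)'&=2m(G,h')+(m'+4m\varphi')\|h'\|^2+\bigl(((mq)'+\lambda^2(mn)')h,h\bigr)+\Bigl(\frac{2m}\rho-m'\Bigr)\frac{\|\nabla_{\mathbb S^2}h\|^2}{\rho^2}\\
&\ge2m(G,h')+c\,m\mu\,\mathcal N,
\end{align*}
where $\mathcal N=\|h'\|^2+\rho^{-2}\|\nabla_{\mathbb S^2}h\|^2+(q+\rho^{-2})\|h\|^2$ and $c=c(M)$. Since $\|\rho e^\varphi\nabla(\chi\phi)\|^2\les\mathcal N$, the last term of $G$ is absorbed when $\eta$ is small.

We integrate in $\rho$. There is no boundary term, because $h$ vanishes at $\rho=R$ and $mF$ is integrable. We use Young's inequality for the commutator and the Cauchy--Schwarz inequality for $f$. After dividing by $e^{2\varphi(R+2)}$, we obtain from \eqref{phase}
\[
\||x|^{-2}\phi\|^2_{L^2(\{|x|>R+2\})}\le Ce^{-2k/(R+2)}\|\phi\|^2_{H^1(\Omega_{R+1})}+\rho_1^{Ck}\|f\|_{L^2}\|\phi\|_{H^1},
\]
with $C$ independent of $k$ and $\lambda$. Take $k=C_2(1+\lambda)$ with $C_2$ so large that the first term on the right is absorbed by means of Lemma~\ref{L4}. Then $\rho_1\les1+\lambda^{-1}$ and $\rho_1^{Ck}\le Ce^{C\lambda}(1+\lambda^{-1})^C$. Using Lemma~\ref{L4} once more, we arrive at
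\[
\|(1+|x|)^{-2}\phi\|_{L^2}^2\le Ce^{C\lambda}(1+\lambda^{-1})^C\|f\|_{L^2}\bigl(\|\phi\|_{H^1}+\|f\|_{L^2}\bigr).
\]
If $\phi=\Pi_{[\lambda,\lambda+\gamma]}\phi$, then $\|f\|_{L^2}\les(1+\lambda)\gamma\|\phi\|_{L^2}$ and $\|\phi\|_{H^1}\les(1+\lambda)\|\phi\|_{L^2}$. This proves~(b).
\end{proof}

\subsection{Decay uniform in space}
Let $\|f\|_*=\sup_y\|f\|_{L^2(\Omega\cap B_1(y))}$. For $0<\lambda_-\le1\le\lambda_+$ and $\Theta\ge1$, put
\begin{align*}
\mathcal K&=\sup\bigl\{\|1_{\Omega_{2R}}\Pi_I\|^2_{L^2\to L^2}:I\subset[\lambda_-,\lambda_+],\ |I|\le1/\Theta\bigr\},\\
\varpi&=R^{-1}+\Theta^{-1}+\sup_{|x|\ge R}(|S|+|\nabla S|).
\end{align*}

\begin{Lemma}\label{L6}
If $u_0$ is real and orthogonal to $\ker A$, then, with a constant depending only on $M$,
\[
\frac1\Theta\int_0^\Theta\|e^{-sA}u_0\|_*^2\,ds\les\|1_{\{|A|>\lambda_+\}}u_0\|_{L^2}^2+\Bigl(\lambda_-+(\lambda_+/\lambda_-)^6(\mathcal K+\varpi^{1/4})\Bigr)\|u_0\|_{L^2}^2 .
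\]
\end{Lemma}

\begin{proof}
The operator $J=\bar r^{-1}\nabla\Lambda^{-1}$ extends to an isometry from $L^2(\bar a\,dx)$ onto the acoustic velocities in $L^2(\bar r\,dx)$. If $u_0=(\re h,J\im h)$, then $e^{-sA}u_0$ corresponds in the same way to $e^{-is\Lambda}h$, and $|A|$ corresponds to $\Lambda$. Frequencies above $\lambda_+$ are bounded in $L^2$. For the others, Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\|Jh\|_*\les\|\Lambda^{-1}h\|_*+\|\Lambda h\|_* .
\end{equation}

The Sobolev inequality $\|\phi\|_{L^6}\les\|\nabla\phi\|_{L^2}$ implies $\|e^{-tP}\|_{L^2\to L^\infty}\les t^{-3/4}$, see \cite[Section~2.4]{Dav}. Hence $\|\Pi_{[0,\lambda]}\|_{L^2\to L^\infty}\les\lambda^{3/2}$. By \eqref{cacc} and a dyadic sum, frequencies below $\lambda_-$ contribute at most $C\lambda_-^{1/2}\|h\|_{L^2}$ to $\|e^{-sA}u_0\|_*$.

In view of \eqref{cacc}, it remains to prove that, for $g(s)=e^{-is\Lambda}h$ with $h=\Pi_{[\lambda_-,\lambda_+]}h$ and $\|h\|_{L^2}=1$,
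\begin{equation}\label{mid}
\frac1\Theta\int_0^\Theta\|g(s)\|_*^2\,ds\les\mathcal K+\lambda_+^4\varpi^{1/4}.
\end{equation}
Choose a Schwartz function $\eta$ with $|\eta|\ge1$ on $[0,1]$ and $\hat\eta$ supported in $[-1/2,1/2]$. By Plancherel's theorem,
\[
\int_0^\Theta\|g\|^2_{L^2(\Omega_{2R})}ds\les\Theta^2\int_\R\|1_{\Omega_{2R}}\hat\eta(\Theta(\lambda+\Lambda))h\|_{L^2}^2\,d\lambda\les\Theta\mathcal K .
\]
Next, let $\chi$ be a cutoff at scale $R$, equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$. Since $n\pa_s^2g=\Delta g+b\cdot\nabla g$,
\[
\|(n_\infty\pa_s^2-\Delta)(\chi g)\|_{L^2(\R^3)}\les\varpi\lambda_+^2,\qquad\|\nabla_{s,x}(\chi g)\|_{L^2(\R^3)}\les\lambda_+ .
\]
The Strichartz estimate for the flat wave equation \cite{So} bounds the $L^8_{s,x}$ norm by the initial energy norm plus the $L^1_sL^2_x$ norm of the source. So $\|\chi g\|_{L^8(I\times\R^3)}\les\lambda_+^2$ on every interval $I$ of length $1/\varpi$. The mean of $\|\chi g\|_{L^8}^8$ over $[0,\Theta]$ is therefore at most $C\varpi\lambda_+^{16}$, and \eqref{mid} follows by H\"older's inequality.
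\end{proof}

\section{Proof of the convergence theorem}\label{sec8}

\begin{Lemma}\label{L7}
There is $\beta\in(0,1)$, depending only on $\Omega$, such that for $\delta\le1$ and $2\le q\le\infty$,
\[
\|f\|_{X^q(\delta/12)}\les\delta^{-3}\|f\|_{X(\delta)}^{1-\beta}\|f\|_{L^q}^\beta .
\]
\end{Lemma}

\begin{proof}
The series $F(y)=\sum_\alpha y^\alpha\pa^\alpha f/\alpha!$ is holomorphic in the polydisc $|y_j|<\delta/3$, with values in $L^q$ and norm at most $C\|f\|_{X(\delta)}$. Cover $\Omega$ by finitely many subsets $\Omega^i$ such that $\Omega^i+\mathcal C^i\subset\Omega$ for truncated open cones $\mathcal C^i$. For $y\in\mathcal C^i$ in the polydisc we have $F(y)=f(\cdot+y)$ on $\Omega^i$. Thus $\|F(y)\|_{L^q(\Omega^i)}\le\|f\|_{L^q}$ on a real cube of side $c\delta$ inside $|y_j|\le\delta/6$. The two-constants theorem, applied in one variable at a time, gives
\[
\|F(y)\|_{L^q(\Omega^i)}\les\|f\|_{X(\delta)}^{1-\beta}\|f\|_{L^q}^\beta,\qquad|y_j|\le\delta/6 .
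\]
By scaling, $\beta$ does not depend on $\delta$. Cauchy's estimates complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We omit the superscript $\ep$. Let $M_2>M_0$ be a constant depending only on $M_0$ and $M_1$, to be chosen in Step~3. Let $T_\ep\le T$ be the largest time up to which the analytic solution exists with $\|U\|_{H^3}\le M_2$. By Theorem~\ref{T1} and Lemma~\ref{L2}, the solution continues past $T_\ep$. Hence either $T_\ep=T$ or $\|U(T_\ep)\|_{H^3}=M_2$.

On $[0,T_\ep]$, the bound \eqref{unif} holds with a fixed radius $\delta_1=c\tau_0\leq1$. Corollary~\ref{C1}, applied at each fixed time to the time-independent function $(0,w(t))$, shows that $U$, $w$, and $u_\ac$ are bounded in $X(12\delta)$ with $\delta=c\tau_0$. These bounds, and the constants $c$, depend only on $M_0$, $M_2$, and $T$. Below, the implicit constants may also depend on $\tau_0$, but the constants in exponents do not.

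\emph{Step 1. The acoustic part}: Let $\Theta=\ep^{-1/4}$. Consider an interval $[t_0,t_0+\ep\Theta]\subset[0,T_\ep]$, and let $A$ be associated with $S(t_0)$. On this interval $\|S(t)-S(t_0)\|_{L^\infty}\les\ep\Theta$, so $\|\pa_su+Au\|_{L^2}\les\ep\Theta$. The projection in \eqref{helm} is Lipschitz with respect to $\bar r\in L^\infty$. Therefore, for $0\le s\le\Theta$,
\begin{equation}\label{frozen}
\|u(t_0+\ep s)-e^{-sA}u(t_0)\|_{L^2}+\|u_\ac(t_0+\ep s)-e^{-sA}u_\ac(t_0)\|_{L^2}\les\ep^{1/2}.
\end{equation}

To bound the high frequencies, let $n=\lfloor\delta_1\lambda_+/(2\pi e)\rfloor$ and $0\le h\le2\pi/\lambda_+$, so that $nh\le1$. We compare $(e^{-hA}-1)^nu(t_0)$ with the $n$-th finite difference of $u$ in $s$. By \eqref{frozen} and \eqref{unif},
\[
\|(e^{-hA}-1)^nu(t_0)\|_{L^2}\les n!\,(h/\delta_1)^n+2^n\ep^{1/2}\le e^{-n}+2^n\ep^{1/2}.
\]
If $|\lambda|\ge\lambda_+$, then $|e^{ih\lambda}-1|\ge1$ for at least a third of these $h$. Averaging the square in $h$ gives
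\[
\|1_{\{|A|>\lambda_+\}}u(t_0)\|_{L^2}\les e^{-c\tau_0\lambda_+}+e^{\lambda_+}\ep^{1/2}.
\]

Divide $[0,T_\ep]$ into intervals of length $\ep\Theta=\ep^{3/4}$ and a shorter remainder. Lemma~\ref{L6} yields
\begin{equation}\label{master}
\int_0^{T_\ep}\|u_\ac\|_*^2\,dt\les\ep^{3/4}+e^{2\lambda_+}\ep+e^{-c\tau_0\lambda_+}+\lambda_-+(\lambda_+/\lambda_-)^6(\mathcal K+\varpi^{1/4}),
\end{equation}
where $\mathcal K$ and $\varpi$ now denote suprema over the entropies $S(t)$.

Particles move by a bounded distance. Along their paths $S$ is constant and $|\nabla S|$ grows at most by a bounded factor. Moreover, $S_0^\ep$ converges in $L^2$, and hence in $H^3$. It follows that $\lim_{R\to\infty}\limsup_{\ep\to0}\varpi=0$. By Lemma~\ref{L5}(a), $\mathcal K\to0$ as $\ep\to0$. We let $\ep\to0$, then $R\to\infty$, and then $\lambda_-\to0$ and $\lambda_+\to\infty$. This shows that the left side of \eqref{master} tends to $0$.

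Under the assumption in (ii), we have $|\nabla S(t)|\le C(1+|x|)^{-1-\zeta}$, with $C$ depending only on $M_0$, $M_2$, and $T$. Consequently, $|S(t)|\les(1+|x|)^{-\zeta}$. Taking $R=\ep^{-1/32}$, we get from Lemma~\ref{L5}(b)
\[
\mathcal K\les e^{C\lambda_+}\lambda_-^{-C}\ep^{1/8},\qquad\varpi\les\ep^{\zeta/32}.
\]
With $\lambda_-=\ep^{c'}$ and $\lambda_+=c'|\log\ep|$, where $c'$ is small and independent of $\tau_0$, the right side of \eqref{master} is $O(\ep^{c\tau_0})$.

The $H^2$ bound gives $\|u_\ac\|_{L^\infty}\les\|u_\ac\|_*^{1/4}$. By Lemma~\ref{L7} and H\"older's inequality, we obtain the assertions on $u_\ac$ in (i) and (ii), on the interval $[0,T_\ep]$. In particular,
\[
\eta_\ep=\ep+\int_0^{T_\ep}\|u_\ac\|_{X^\infty(\delta)}\,dt\to0,
\]
and $\eta_\ep\les\ep^{c\tau_0}$ in case (ii).

\emph{Step 2. The slow part}: Substituting $\bar rv=\bar rw+\nabla\phi$ in \eqref{mom}, we find
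\begin{equation}\label{slow}
\bar rD_tw+\nabla(\ep^{-1}p+D_t\phi)=f,\qquad f=g\nabla p+\sum_j\pa_j\phi\,\nabla v_j .
\end{equation}
Since $g$ and $\nabla v$ are bounded in $L^2$, we have $\|f\|_{L^1_tL^2_x}\les\eta_\ep$. The differences $w'=w-v^\inc$ and $S'=S-S^\inc$ satisfy
\begin{gather*}
\bar rD_tw'+\nabla(\ep^{-1}p+D_t\phi-\pi)=f-\bar r(v-v^\inc)\cdot\nabla v^\inc+\Bigl(\frac{\bar r}{r(S^\inc,0)}-1\Bigr)\nabla\pi,\\
D_tS'=-(v-v^\inc)\cdot\nabla S^\inc .
\end{gather*}
Here $v-v^\inc=w'+\bar r^{-1}\nabla\phi$, and $\nabla v^\inc$, $\nabla S^\inc$, $\nabla\pi$ are bounded in $L^2\cap L^\infty$. The gradient on the left is in $L^2$, so it is orthogonal to $w'$. Gronwall's lemma gives
\begin{equation}\label{stab}
\sup_{[0,T_\ep]}\|(w',S')\|_{L^2}\les d_\ep+\eta_\ep .
\end{equation}
The same differences tend to $0$ in $H^3$, uniformly on $[0,T_\ep]$. Indeed, if $t_\ep\le T_\ep$ and $t_\ep\to t$, then $(w,S)(t_\ep)$ converges to $(v^\inc,S^\inc)(t)$ in $L^2$ and is bounded in $H^4$.

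\emph{Step 3. The lifespan}: We have $Lu=Lu_\ac$ and $\pa_0S=O(\ep)$. Thus, for $j\ge1$,
\[
\pa_0^ju=(-\bar E^{-1}L)^ju_\ac+O(\ep)\qquad\text{in every }H^k .
\]
Hence $\pa_0^jU$, for $1\le j\le3$, and $D_tE+E\dive v$ are $O(\eta_\ep)$ in $L^1_tL^\infty_x$.

Consider the commutators in \eqref{energy} with $k\le3$. They consist of terms $\pa_0^{l-1}\dot\bB_j\,\pa_0^{k-l}\pa_ju$ with $l\ge1$, in which both factors are bounded in $L^2$. The second factor is $O(\eta_\ep)$ in $L^1_tL^\infty_x$ when $j=0$, and the first is when $j\ge1$. Therefore
\begin{equation}\label{cons}
\|E^{1/2}\pa_0^ku(t)\|_{L^2}^2=\|E^{1/2}\pa_0^ku(0)\|_{L^2}^2+O(\eta_\ep),\qquad0\le k\le3,
\end{equation}
and the initial values are bounded in terms of $M_0$.

Apply \eqref{ell0} with $\tilde U=(0,S)$. By Step~2 and \eqref{vort}, for small $\ep$ both $|S|_3$ and $|\omega|_2=|\curl(\bar rw)|_2$ are bounded in terms of $M_1$ alone, while $|\cL u|_2\les\ep$. With \eqref{cons}, this gives $\|U\|_{H^3}\le C(M_0,M_1)$ on $[0,T_\ep]$ for small $\ep$. The constant does not depend on $M_2$. Choosing $M_2$ larger than it, we conclude that $T_\ep=T$.

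By \eqref{stab} and Fatou's lemma, $(v^\inc,S^\inc)$ is bounded in $X(12\delta)$. Lemma~\ref{L7} and \eqref{stab} complete the proofs of (i) and (ii). Finally, \eqref{slow} shows that $\|\bar r^{1/2}w\|_{L^2}^2$ is conserved up to $O(\eta_\ep)$. Subtracting this from \eqref{cons} with $k=0$ gives the first assertion of (iii). The second follows from it and Lemma~\ref{L7}.
\end{proof}

\section{Optimality of the rate}\label{sec9}

We prove Theorem~\ref{T4} with exponentially accurate quasimodes trapped by angular momentum, in the spirit of \cite{Ra}. Let $(\varrho,\vartheta,x_3)$ be cylindrical coordinates. In both examples $\Omega$ and $S_0$ are axisymmetric, and $\bar r$ is constant. We use the notation of Section~\ref{sec7} for $S=S_0$, with $n=\bar a\bar r$.

\subsection{Quasimodes}
Let $G\subset\Omega$ be bounded, open, and axisymmetric. Consider $-n^{-1}\Delta$ on functions $f(\varrho,x_3)\cos m\vartheta$ in $G$, with the Dirichlet condition on $\pa G\cap\Omega$ and the Neumann condition on $\pa G\cap\pa\Omega$. Let $\lambda^2\ge1$ be its lowest eigenvalue, and $\phi=f\cos m\vartheta$ a normalized eigenfunction. Suppose that $g\ge0$ is an axisymmetric Lipschitz function such that
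\begin{equation}\label{agmon}
\begin{gathered}
V=m^2\varrho^{-2}-\lambda^2n\ge|\nabla g|^2+1\ \text{ where }g>0,\qquad g\ge g_*\ \text{ on }\pa G\cap\Omega,\\
g_*\ge c\lambda,\qquad|\nabla g|+m/\varrho\les\lambda\ \text{ in }G .
\end{gathered}
\end{equation}
Testing the equation with $e^{2g}\phi$ gives Agmon's identity
\[
\int_G|\nabla(e^gf)|^2+(V-|\nabla g|^2)e^{2g}f^2=0 .
\]
Hence $\|\phi\|_{H^1(\{g>g_*-1\})}\les\lambda^2e^{-g_*}$. With $\chi=\min\{1,(g_*-g)_+\}$, we have, for every $h\in H^1(\Omega)$,
\[
\Bigl|\int\nabla(\chi\phi)\cdot\nabla h-\lambda^2n\chi\phi h\Bigr|=\Bigl|\int\nabla\chi\cdot(\phi\nabla h-h\nabla\phi)\Bigr|\les\lambda^3e^{-g_*}\|h\|_{H^1}.
\]
Put $\gamma=e^{-g_*/2}$. By the spectral theorem,
\begin{equation}\label{quasi}
\tilde\phi=\Pi_{[\lambda-\gamma,\lambda+\gamma]}(\chi\phi)\quad\text{satisfies}\quad\|\tilde\phi\|_{L^2}\les1,\qquad\|\tilde\phi\|_{L^2(G)}\ge c,
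\end{equation}
when $\lambda$ is large. Its angular dependence is still $\cos m\vartheta$.

\emph{The first example}: Let $S_0=0$, and let $\Omega$ be the exterior of the solid torus
\[
16(\varrho+x_3^2-4)^2+x_3^2\le1 .
\]
Its inner wall is $\varrho=\varrho_{\rm in}(x_3)=4-x_3^2-\frac14\sqrt{1-x_3^2}$, with $\varrho_{\rm in}(0)=3.75$ and $\varrho_{\rm in}(\pm1)=3$. Take
\[
G=\{|x_3|<1,\ 3.25<\varrho<\varrho_{\rm in}(x_3)\}.
\]
A fixed test function supported in $\varrho>3.7$ shows that $m^2/16\le n\lambda^2\le m^2/3.7^2+C$. Thus \eqref{agmon} holds for large $m$, with $g=cm(3.6-\varrho)_+$. We obtain a sequence of quasimodes with $m_j=j$, with $\lambda_j$ and $|\log\gamma_j|$ both comparable to $j$, and with $G_j=G$.

\emph{The second example}: Let $\ell_j=16^j$, $R_j=\ell_j^{7/4}$, and $m_j=\ell_jR_j$. Let $D_j(x)$ be the distance to the circle $\{\varrho=R_j,\ x_3=0\}$, and put
\[
S_0=\sum_{j\ge1}\ell_j^{-1}e^{\Delta}1_{\{D_j<1\}},
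\]
where $e^\Delta$ is the heat semigroup of $\R^3$ at time $1$. Then $\|S_0\|_{X(1)}\les\sum_j\ell_j^{-1}R_j^{1/2}<\infty$.

Take $G_j=\{D_j<c\ell_j^{3/4}\}$ with $j$ large. There $|m_j^2\varrho^{-2}-\ell_j^2|\le3c\ell_j$. On $\{D_j<1\}$ we have $n\ge1+c_0/\ell_j$ for an absolute constant $c_0>0$. A test function supported in this set gives $\lambda_j^2\le\ell_j^2-c_0\ell_j/2$, and clearly $\lambda_j\ge\ell_j/2$. In $G_j\cap\{D_j>C_0\}$, with a large fixed $C_0$, we have $n\le1+c_0/(8\ell_j)$. Hence $V\ge c_0\ell_j/4$ there, if $c$ is small. Thus \eqref{agmon} holds with $g=c\ell_j^{1/2}(D_j-C_0)_+$, and $|\log\gamma_j|$ is comparable to $\lambda_j^{5/4}$.

\subsection{The nonlinear solutions}

\begin{proof}[Proof of Theorem~\ref{T4}]
In either example, let $\tau_1$ be small, and let $\tilde\phi_j$ be the functions in \eqref{quasi}. Set
\[
p_0=\sum_j\alpha_j\tilde\phi_j,\qquad v_0=0,\qquad\alpha_j=c(\tau_1)e^{-C\tau_1\lambda_j}.
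\]
By \eqref{band}, for suitable constants we have $\|p_0\|_{X(\tau_1)}\le1/2$, with $C$ independent of $\tau_1$. The datum $(p_0,0,S_0)$ is $0$-compatible. Theorem~\ref{T3} produces data satisfying \eqref{H} with $\tau_0=c\tau_1$ and $d_\ep\les\ep$. In the first example $M_0=1$ for small $\ep$. The limit solution is the steady state $(0,S_0)$, so Theorem~\ref{T2} applies with $T=1$.

We claim that $\|S(t)-S_0\|_{L^6}\les\ep$. In the first example $S\equiv0$. In the second, $r=1$ and $\curl v_0^\ep=0$, so $\curl v\equiv0$ by \eqref{vort}. The field $\xi=\int_0^tv\,dt'$ is curl-free and tangent to the boundary, and
\[
\dive\xi=-\ep\int_0^tD_t(ap)\,dt'=O(\ep)\qquad\text{in }L^2 .
\]
For such fields outside a ball, $\|\xi\|_{L^6}\les\|\nabla\xi\|_{L^2}\les\|\dive\xi\|_{L^2}$, see \cite{vW}. The claim follows from
\[
S-S_0=-\xi\cdot\nabla S+\int_0^t\xi\cdot\nabla\pa_tS\,dt' .
\]

Consequently $\|\pa_su+Au\|_{L^2}\les\ep$, where $A$ is associated with $S_0$. Duhamel's formula gives
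\[
\|p^\ep(t)-\cos(t\Lambda/\ep)p_0\|_{L^2}\les\ep+t .
\]
Suppose that $\gamma_j\le\ep^2$. Projecting on $\cos m_j\vartheta$ and using \eqref{quasi}, we get
\[
\|p^\ep(t)\|_{L^2(G_j)}\ge c\alpha_j|\cos(t\lambda_j/\ep)|-C(\ep+t),\qquad0\le t\le1 .
\]
If also $\alpha_j\ge\ep^{1/2}$, we integrate over $t\le c'\alpha_j$ with $c'$ small, and obtain for small $\ep$
\[
\|p^\ep\|_{L^2([0,1]\times G_j)}\ge c\alpha_j^{3/2}.
\]

In the first example, choose the least $j$ with $\gamma_j\le\ep^2$. Then $\lambda_j\le C|\log\ep|$, with $C$ independent of $\tau_0$. So $\alpha_j\ge\ep^{C\tau_0}\ge\ep^{1/2}$ when $\tau_0$ is small and $\ep$ is small depending on $\tau_0$. This proves (i).

In the second example, take $\ep=\gamma_j^{1/2}$. Then $\alpha_j\ge\exp(-C|\log\ep|^{4/5})$, while the volume of $G_j$ is at most a power of $|\log\ep|$. H\"older's inequality gives (ii).
\end{proof}

\begin{thebibliography}{ARRV}
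\small
\bibitem[A]{A} T.~Alazard, \emph{Incompressible limit of the nonisentropic Euler equations with the solid wall boundary conditions}, Adv. Differential Equations \textbf{10} (2005), 19--44.
\bibitem[ARRV]{ARRV} G.~Alessandrini, L.~Rondi, E.~Rosset, and S.~Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems \textbf{25} (2009), 123004.
\bibitem[AM]{AM} S.~Alinhac and G.~M\'etivier, \emph{Propagation de l'analyticit\'e des solutions de syst\`emes hyperboliques non-lin\'eaires}, Invent. Math. \textbf{75} (1984).
\bibitem[As]{Asa} K.~Asano, \emph{On the incompressible limit of the compressible Euler equation}, Japan J. Appl. Math. \textbf{4} (1987).
\bibitem[BB]{BB} C.~Bardos and S.~Benachour, \emph{Domaine d'analycit\'e des solutions de l'\'equation d'Euler dans un ouvert de $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{4} (1977).
\bibitem[BoB]{BoB} J.~P.~Bourguignon and H.~Brezis, \emph{Remarks on the Euler equation}, J. Funct. Anal. \textbf{15} (1974).
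\bibitem[Bu]{Bu} N.~Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. \textbf{180} (1998).
\bibitem[CKV]{CKV} G.~Camliyurt, I.~Kukavica, and V.~Vicol, \emph{Analyticity up to the boundary for the Stokes and the Navier--Stokes systems}, Trans. Amer. Math. Soc. \textbf{373} (2020).
\bibitem[CV]{CV} F.~Cardoso and G.~Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds.~II}, Ann. Henri Poincar\'e \textbf{3} (2002).
\bibitem[D]{Da} K.~Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. \textbf{24} (2014).
\bibitem[DH]{DdH} K.~Datchev and M.~V.~de~Hoop, \emph{Iterative reconstruction of the wavespeed for the wave equation with bounded frequency boundary data}, Inverse Problems \textbf{32} (2016).
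\bibitem[Da]{Dav} E.~B.~Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.
\bibitem[E]{Eb} D.~G.~Ebin, \emph{The motion of slightly compressible fluids viewed as a motion with strong constraining force}, Ann. of Math. \textbf{105} (1977).
\bibitem[I]{Iso} H.~Isozaki, \emph{Singular limits for the compressible Euler equation in an exterior domain}, J. Reine Angew. Math. \textbf{381} (1987).
\bibitem[JKL1]{JKL1} J.~Jang, I.~Kukavica, and L.~Li, \emph{Mach limits in analytic spaces}, J. Differential Equations \textbf{299} (2021).
\bibitem[JKL2]{JKL2} J.~Jang, I.~Kukavica, and L.~Li, \emph{Mach limits in analytic spaces on exterior domains}, Discrete Contin. Dyn. Syst. \textbf{42} (2022), 3629--3659. Theorem numbers refer to arXiv:2105.14147.
\bibitem[KM]{KM} S.~Klainerman and A.~Majda, \emph{Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids}, Comm. Pure Appl. Math. \textbf{34} (1981).
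\bibitem[KT]{KT} H.~Koch and D.~Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. \textbf{267} (2006); arXiv:math-ph/0508052.
\bibitem[Ko]{Ko} G.~Komatsu, \emph{Analyticity up to the boundary of solutions of nonlinear parabolic equations}, Comm. Pure Appl. Math. \textbf{32} (1979).
\bibitem[KV]{KV} I.~Kukavica and V.~Vicol, \emph{On the analyticity and Gevrey-class regularity up to the boundary for the Euler equations}, Nonlinearity \textbf{24} (2011), 765--796.
\bibitem[LR]{LR} G.~Lebeau and L.~Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations \textbf{20} (1995).
\bibitem[LT]{LT} L.~Li and Y.~Tan, \emph{The incompressible limit of the isentropic fluids in the analytic spaces}, arXiv:2109.02195.
\bibitem[L]{Li} H.~Lindblad, \emph{Well posedness for the motion of a compressible liquid with free surface boundary}, Comm. Math. Phys. \textbf{260} (2005).
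\bibitem[LL]{LL} H.~Lindblad and C.~Luo, \emph{A priori estimates for the compressible Euler equations for a liquid with free surface boundary and the incompressible limit}, Comm. Pure Appl. Math. \textbf{71} (2018).
\bibitem[MS]{MS} G.~M\'etivier and S.~Schochet, \emph{The incompressible limit of the non-isentropic Euler equations}, Arch. Ration. Mech. Anal. \textbf{158} (2001).
\bibitem[MN]{MN} C.~B.~Morrey and L.~Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957).
\bibitem[Nir]{Nir} L.~Nirenberg, \emph{An abstract form of the nonlinear Cauchy--Kowalewski theorem}, J. Differential Geom. \textbf{6} (1972).
\bibitem[Nis]{Nis} T.~Nishida, \emph{A note on a theorem of Nirenberg}, J. Differential Geom. \textbf{12} (1977).
\bibitem[R]{Ra} J.~Ralston, \emph{Trapped rays in spherically symmetric media and poles of the scattering matrix}, Comm. Pure Appl. Math. \textbf{24} (1971).
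\bibitem[RT]{RT} I.~Rodnianski and T.~Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. \textbf{333} (2015).
\bibitem[Sc]{Sch} S.~Schochet, \emph{The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit}, Comm. Math. Phys. \textbf{104} (1986).
\bibitem[Sh]{Sh} J.~Shapiro, \emph{Local energy decay for Lipschitz wavespeeds}, Comm. Partial Differential Equations \textbf{43} (2018).
\bibitem[So]{So} C.~D.~Sogge, \emph{Lectures on non-linear wave equations}, 2nd ed., International Press, 2008.
\bibitem[U]{Uk} S.~Ukai, \emph{The incompressible limit and the initial layer of the compressible Euler equation}, J. Math. Kyoto Univ. \textbf{26} (1986).
\bibitem[W]{vW} W.~von Wahl, \emph{Estimating $\nabla u$ by $\dive u$ and $\curl u$}, Math. Methods Appl. Sci. \textbf{15} (1992).
\end{thebibliography}

\end{document}
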